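\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Contractive inclusions of harmonic Bergman spaces]{Weighted harmonic Bergman norms decrease along the lines $\alpha = \kappa(p-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $b^p_\alpha$ be the harmonic Bergman space of the unit disc with weight $(\alpha-1)(1-|z|^2)^{\alpha-2}$, and let $b^p_1$ be the harmonic Hardy space. For $1<p<q<\infty$ and all real $\alpha, \beta \geq 1$, we show that $b^p_\alpha$ is contractively contained in $b^q_\beta$ if and only if
\[
\frac{q-1}{\beta} \leq \frac{p-1}{\alpha}.
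\]
The inequality extends to all non-negative subharmonic functions, and only the constants are extremal. Kulikov's contractive inclusions for analytic functions are a limiting case. The proof rests on a sharp weighted isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $dA = dx\,dy/\pi$ be the normalized area measure on the unit disc $\D$, and write $\rho(z) = 1-|z|^2$. Given $0<p<\infty$, $\alpha>1$ and a Borel function $u$ in $\D$, we set
\[
\|u\|_{p,\alpha}^p := (\alpha-1) \int_\D |u|^p \rho^{\alpha-2} \, dA,
\qquad
\|u\|_{p,1}^p := \sup_{0 \leq r<1} \frac{1}{2\pi} \int_0^{2\pi} |u(re^{i\theta})|^p \, d\theta.
\]
The analytic functions with $\|u\|_{p,\alpha}<\infty$ form the Bergman space $A^p_\alpha$, and the complex-valued harmonic ones form the harmonic Bergman space $b^p_\alpha$. For $\alpha=1$ these are the Hardy spaces $H^p$ and $h^p$. The function $1$ has norm one in all of them, so no inclusion between two of these spaces can have norm smaller than one.

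Deciding when this norm is exactly one is a problem with a long history. Carleman \cite{Carleman} showed that $H^1 \subset A^2_2$ is contractive and deduced the isoperimetric inequality for minimal surfaces. Burbea \cite{Burbea} treated $H^p \subset A^{kp}_k$ for integers $k$, and further cases were obtained in \cite{BBHOP}. For general weights, contractivity was conjectured by Pavlovi\'c, by Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ} and by Lieb and Solovej \cite{LS}. Kulikov \cite{Kulikov} settled these conjectures by proving that
\begin{equation} \label{eqn:Kulikov}
\|f\|_{q,\beta} \leq \|f\|_{p,\alpha}, \qquad \frac{q}{\beta} = \frac{p}{\alpha}, \quad 1 \leq \alpha < \beta,
\end{equation}
for every analytic $f$. See \cite{BKSZ}, \cite{CGZ}, \cite{Frank} and \cite{Kalaj} for later developments.

Much less is known for harmonic functions. If $p>1$, the inclusions corresponding to \eqref{eqn:Kulikov} are still bounded, by the theorem of M.~Riesz. Kalaj and Me\v{s}trovi\'c \cite{KM} found that the norm of $h^2 \subset b^4_2$ lies between $(5/2)^{1/4}$ and $1/(2 \sin \frac{\pi}{8})$, so contractivity is lost. Upper bounds for other exponents, all of them larger than one, appear in \cite{KB} and \cite{Kalaj}. In the unit ball of $\mathbb{R}^n$ with $n \geq 3$, Hang, Wang and Yan \cite{HWY} showed that $h^p$ is contractively contained in the unweighted harmonic Bergman space of exponent $\frac{np}{n-1}$ when $p \geq \frac{2(n-1)}{n-2}$. This range contains no finite exponent when $n=2$.

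There is a related problem in which both the analytic and the harmonic answers are known. Weissler \cite{Weissler} proved that, for $1<p<q$, the dilation $u(z) \mapsto u(rz)$ is a contraction from $H^p$ to $H^q$ exactly when $r^2 \leq p/q$, and from $h^p$ to $h^q$ exactly when $r^2 \leq (p-1)/(q-1)$. The latter is the condition in Nelson's hypercontractivity theorem \cite{Nelson}.

Here we show that the same shift of the exponents gives the harmonic form of \eqref{eqn:Kulikov} on the whole scale of weighted spaces. We denote by $\Sub$ the class of non-negative subharmonic functions in $\D$. It contains the modulus of every harmonic function.

\begin{theo} \label{thm:Main}
Let $1<p<q<\infty$ and $\alpha, \beta \geq 1$. The inequality
\begin{equation} \label{eqn:Main}
\|u\|_{q,\beta} \leq \|u\|_{p,\alpha}
\end{equation}
holds for every $u \in b^p_\alpha$ if and only if
\begin{equation} \label{eqn:Condition}
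\frac{q-1}{\beta} \leq \frac{p-1}{\alpha}.
\end{equation}
Under this condition, \eqref{eqn:Main} also holds for every $u \in \Sub$ with $\|u\|_{p,\alpha}<\infty$. In both classes, equality occurs only for constant functions.
\end{theo}

We follow the level set method of Nicola and Tilli \cite{NT}, which was brought to the disc by Kulikov \cite{Kulikov} and by Ramos and Tilli \cite{RT}. In those two papers, the subharmonicity of $\log|f|$ reduces the problem to the hyperbolic isoperimetric inequality. For harmonic $u$ the function $\log|u|$ need not be subharmonic, and the problem is not M\"obius invariant. We are led instead to an isoperimetric inequality involving one weighted length and two different weighted areas, which we prove with a weighted version of H\'elein's calibration \cite{Helein}.

Section \ref{sec:Inequality} contains this isoperimetric inequality and the proof that \eqref{eqn:Condition} is sufficient, in a stronger form for convex functionals. The necessity of \eqref{eqn:Condition} and the case of equality are the subject of Section \ref{sec:Sharpness}. In Section \ref{sec:Remarks} we recover \eqref{eqn:Kulikov} from Theorem \ref{thm:Main} and derive a sharp concentration estimate.

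\section{Proof of the contractive inequality} \label{sec:Inequality}

Fix $\kappa>0$, put $\gamma = \kappa+1$ and consider the measures
\[
d\mu = \rho^{-\kappa-2} \, dA, \qquad d\nu = (1+\kappa|z|^2) \, d\mu.
\]
We define the kernel
\[
k(z,\zeta) := \gamma \kappa \, \frac{(|\zeta|^2-|z|^2)^2}{|\zeta-z|^2} \quad \mbox{if } |z|<|\zeta|,
\]
and $k(z,\zeta) := 0$ otherwise. Note that $0 \leq k \leq 4\gamma\kappa$. For a Borel set $E$ with compact closure in $\D$, the quantity
\[
R(E) := \int_E \int_{\D \setminus E} k(z,\zeta) \, d\mu(z) \, d\mu(\zeta)
\]
is finite and non-negative. It vanishes for discs centred at the origin, and for these discs the next lemma is an equality.

\begin{lemma} \label{lem:Isoperimetric}
Let $\Omega$ be an open set with smooth boundary and $\overline{\Omega} \subset \D$. Then
\begin{equation} \label{eqn:Isoperimetric}
\left( \frac{1}{2\pi} \int_{\partial\Omega} \rho^{-\gamma} \, |dz| \right)^2 \geq \nu(\Omega) \big( 1+\gamma\mu(\Omega) \big) + R(\Omega).
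\end{equation}
\end{lemma}

\begin{proof}
Write $h = \rho^{-\gamma}$ and $N(z,\zeta) = h(z) h(\zeta) (\overline{z}-\overline{\zeta})$. With $\partial\Omega$ positively oriented, let
\[
J = \frac{1}{(2\pi i)^2} \int_{\partial\Omega} \int_{\partial\Omega} \frac{N(z,\zeta)}{\zeta-z} \, dz \, d\zeta.
\]
The integrand has modulus $h(z)h(\zeta)$, so $|J|$ is at most the left-hand side of \eqref{eqn:Isoperimetric}. We will check that $\Re J$ equals the right-hand side.

For fixed $\zeta \in \partial\Omega$, the integrand is a bounded smooth function of $z \in \overline{\Omega} \setminus \{\zeta\}$, and its gradient is $O(|\zeta-z|^{-1})$. Applying Stokes' theorem outside a small disc around $\zeta$ and shrinking that disc, we get
\[
\frac{1}{2\pi i} \int_{\partial\Omega} \frac{N(z,\zeta)}{\zeta-z} \, dz = \int_\Omega \frac{\dbar_z N(z,\zeta)}{\zeta-z} \, dA(z).
\]
The integral of $|\zeta-z|^{-1}$ over $\Omega$ is bounded uniformly in $\zeta$, so we may now integrate in $\zeta$ first. We use the Cauchy--Pompeiu formula
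\[
\frac{1}{2\pi i} \int_{\partial\Omega} \frac{F(\zeta)}{\zeta-z} \, d\zeta = F(z) + \int_\Omega \frac{\dbar F(\zeta)}{\zeta-z} \, dA(\zeta), \qquad z \in \Omega,
\]
with $F(\zeta) = \dbar_z N(z,\zeta)$. Since $F(z) = h(z)^2$, it gives
\begin{equation} \label{eqn:J}
J = \int_\Omega h^2 \, dA + \int_\Omega \int_\Omega \frac{\dbar_\zeta \dbar_z N(z,\zeta)}{\zeta-z} \, dA(\zeta) \, dA(z).
\end{equation}

We have $\dbar h = \gamma z \rho^{-\kappa-2}$ and $\dbar(\overline{z}h) = (1+\kappa|z|^2) \rho^{-\kappa-2}$. Therefore, setting $X = 1+\kappa|z|^2$ and $Y = 1+\kappa|\zeta|^2$,
\[
\dbar_\zeta \dbar_z N(z,\zeta) = \gamma \, (\zeta X - zY) \, \rho(z)^{-\kappa-2} \rho(\zeta)^{-\kappa-2}.
\]
Moreover,
\[
\Re \frac{\zeta X - zY}{\zeta-z} = \frac{X+Y}{2} + \frac{X-Y}{2} \Re \frac{\zeta+z}{\zeta-z} = \frac{X+Y}{2} - \frac{k(z,\zeta)+k(\zeta,z)}{2\gamma}.
\]
We insert this in \eqref{eqn:J} and use $h^2 \, dA = \rho^{-\kappa} \, d\mu$ to obtain
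\begin{equation} \label{eqn:ReJ}
\Re J = \int_\Omega \rho^{-\kappa} \, d\mu + \gamma \mu(\Omega) \nu(\Omega) - \int_\Omega \int_\Omega k(z,\zeta) \, d\mu(z) \, d\mu(\zeta).
\end{equation}

Finally, fix $\zeta \in \D$ and put $\sigma = |\zeta|^2$. The Poisson kernel $(|\zeta|^2-|z|^2)/|\zeta-z|^2$ has mean one on every circle $|z|=r<|\zeta|$. Together with Taylor's formula for $(1-s)^{-\kappa}$, this shows that
\[
\int_\D k(z,\zeta) \, d\mu(z) = \gamma\kappa \int_0^\sigma (\sigma-s)(1-s)^{-\kappa-2} \, ds = (1-\sigma)^{-\kappa} - 1 - \kappa\sigma.
\]
Integration over $\Omega$ with respect to $d\mu(\zeta)$ yields
\[
\int_\Omega \rho^{-\kappa} \, d\mu = \nu(\Omega) + \int_\Omega \int_\D k(z,\zeta) \, d\mu(z) \, d\mu(\zeta).
\]
Hence \eqref{eqn:ReJ} reads $\Re J = \nu(\Omega) + \gamma\mu(\Omega)\nu(\Omega) + R(\Omega)$.
\end{proof}

Among sets of given $\mu$-measure, the centred disc has the smallest $\nu$-measure. Thus Lemma \ref{lem:Isoperimetric} implies that this disc also has the smallest weighted perimeter, a statement of the type studied by McGillivray \cite{McGillivray}. That weaker statement would not be enough below, because we will have to divide by $\nu(\Omega)$.

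To each $u \in \Sub$ we associate
\[
U = \rho^\kappa u, \qquad \Omega_t = \{ z \in \D : U(z)>t \}, \qquad \lambda(t) = \mu(\Omega_t),
\]
and we let $T$ be the essential supremum of $U$. For $u \equiv 1$ the distribution function $\lambda$ is
\[
\lambda_1(t) = \frac{1}{\gamma} \max \{ t^{-\gamma/\kappa}-1, 0 \}.
\]
We will compare $\lambda$ with $\lambda_1$ by means of the function
\[
g(t) := t \big( 1+\gamma\lambda(t) \big)^{\kappa/\gamma}, \qquad 0<t<T.
\]
Since $\lambda>0$ on $(0,T)$, for $t$ in this interval we have
\begin{equation} \label{eqn:Comparison}
\lambda(t) > \lambda_1(t) \quad \mbox{if and only if} \quad g(t)>1.
\end{equation}

\begin{lemma} \label{lem:Monotone}
Let $u \in \Sub$ and assume that $U(z) \to 0$ as $|z| \to 1$. Then, for $0<t_1<t_2<T$,
\begin{equation} \label{eqn:Monotone}
\log \frac{g(t_1)}{g(t_2)} \geq \int_{t_1}^{t_2} \frac{R(\Omega_t)}{\nu(\Omega_t) \big( 1+\gamma\lambda(t) \big)} \, \frac{dt}{t}.
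\end{equation}
In particular, $g$ is non-increasing.
\end{lemma}

\begin{proof}
Choose $r<1$ such that $U(z)<t_1$ whenever $|z| \geq r$. All the sets in \eqref{eqn:Monotone} lie in the disc $D_r = \{|z|<r\}$, and in this proof all superlevel sets are taken inside $D_r$.

We first prove \eqref{eqn:Monotone} for a function $u$ which is smooth and subharmonic near $\overline{D_r}$ and satisfies $U<t_1$ on $\partial D_r$. By Sard's theorem, almost every $t \in (t_1,t_2)$ is a regular value of $U$. For such $t$, the set $\Omega_t$ has smooth boundary. The function $u-t\rho^{-\kappa}$ is positive in $\Omega_t$ and vanishes on $\partial\Omega_t$, where its gradient is $\rho^{-\kappa} \nabla U$. Since $\Delta u \geq 0$ and
\[
\Delta \rho^{-\kappa} = 4\kappa (1+\kappa|z|^2) \rho^{-\kappa-2},
\]
Green's theorem gives
\[
\int_{\partial\Omega_t} \rho^{-\kappa} |\nabla U| \, |dz| = -\pi \int_{\Omega_t} \Delta (u-t\rho^{-\kappa}) \, dA \leq 4\pi\kappa t \, \nu(\Omega_t).
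\]
By the coarea formula, for almost every $t$ we also have
\[
\int_{\partial\Omega_t} \frac{\rho^{-\kappa-2}}{|\nabla U|} \, |dz| \leq -\pi\lambda'(t).
\]
The product of the two integrands is $\rho^{-2\gamma}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:Isoperimetric} now show that
\[
-\kappa t \, \lambda'(t) \, \nu(\Omega_t) \geq \left( \frac{1}{2\pi} \int_{\partial\Omega_t} \rho^{-\gamma} \, |dz| \right)^2 \geq \nu(\Omega_t) \big( 1+\gamma\lambda(t) \big) + R(\Omega_t).
\]
Thus the function $G = \frac{\kappa}{\gamma} \log(1+\gamma\lambda)$ satisfies
\[
-G'(t) \geq \frac{1}{t} + \frac{R(\Omega_t)}{t \, \nu(\Omega_t) \big( 1+\gamma\lambda(t) \big)}
\]
almost everywhere in $(t_1,t_2)$. As $G$ is non-increasing, $G(t_1)-G(t_2)$ is at least the integral of $-G'$ over this interval, and \eqref{eqn:Monotone} follows.

For a general $u$, convolution with radial mollifiers provides smooth subharmonic functions $u_n$ which decrease to $u$ near $\overline{D_r}$. The compact sets $\{ z \in \partial D_r : \rho^\kappa u_n \geq t_1 \}$ decrease and have empty intersection, so they are empty for large $n$. For those $n$, inequality \eqref{eqn:Monotone} holds for the superlevel sets $\Omega^n_t \supset \Omega_t$ of $\rho^\kappa u_n$.

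Except for countably many $t$, the set $\{U=t\}$ has zero area, and then the indicator function of $\Omega^n_t$ converges to that of $\Omega_t$ almost everywhere. By dominated convergence, $\mu(\Omega^n_t)$, $\nu(\Omega^n_t)$ and $R(\Omega^n_t)$ tend to $\mu(\Omega_t)$, $\nu(\Omega_t)$ and $R(\Omega_t)$. Fatou's lemma gives \eqref{eqn:Monotone} when $t_1$ and $t_2$ avoid the exceptional values. The right continuity of $\lambda$ removes this restriction.
\end{proof}

From now on we take $1<p<\infty$, $\alpha \geq 1$ and
\[
\kappa = \frac{\alpha}{p-1}.
\]
The reason for this choice is that all the norms along one line are expressed by the same function $U$ and the same measure $\mu$. Namely,
\begin{equation} \label{eqn:Norms}
\|u\|_{q,\beta}^q = (\beta-1) \int_\D U^q \, d\mu \qquad \mbox{whenever } \beta = \kappa(q-1) > 1.
\end{equation}
The next theorem is the counterpart for $\Sub$ of \cite[Theorems 1.2 and 3.1]{Kulikov}. Its deduction from the monotonicity of $g$ follows the pattern of \cite{Kulikov} and \cite{Frank}.

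\begin{theo} \label{thm:Convex}
Let $u \in \Sub$ with $\|u\|_{p,\alpha}=1$.
\begin{enumerate}
\item[(a)] If $\alpha=1$, then $\lambda(t) \leq \lambda_1(t)$ for every $t>0$.
\item[(b)] If $\alpha>1$, then for every convex $\Phi : [0,\infty) \to [0,\infty)$ with $\Phi(0)=0$,
\[
\int_\D \Phi(\rho^{\kappa p} u^p) \, d\mu \leq \int_\D \Phi(\rho^{\kappa p}) \, d\mu.
\]
\end{enumerate}
\end{theo}

\begin{proof}
The sub-mean value property of $u^p$ on the disc with centre $z$ and radius $(1-|z|)/2$ gives $u(z) \leq C \rho(z)^{-\alpha/p}$. Since $\kappa>\alpha/p$, the function $U$ is bounded and tends to zero at the boundary. So $T<\infty$ and Lemma \ref{lem:Monotone} applies.

(a) In this case $\gamma = \kappa p$. We begin with a function $u \in \Sub$ such that $\|u\|_{p,1} \leq 1$ and $u \leq M$ for some constant $M>0$. For $\varepsilon>0$, integration in polar coordinates gives
\[
\int_\D U^{p+\varepsilon} \, d\mu = \int_\D u^{p+\varepsilon} \rho^{\kappa\varepsilon-1} \, dA \leq \frac{M^\varepsilon}{\kappa\varepsilon}.
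\]
Fix $\tau \in (0,T)$. By Lemma \ref{lem:Monotone}, $1+\gamma\lambda(t) \geq g(\tau)^p t^{-p}$ for $t \leq \tau$, and hence
\[
\int_\D U^{p+\varepsilon} \, d\mu \geq (p+\varepsilon) \int_0^\tau \lambda(t) \, t^{p+\varepsilon-1} \, dt \geq \frac{(p+\varepsilon) \, g(\tau)^p \tau^\varepsilon}{\gamma\varepsilon} - \frac{\tau^{p+\varepsilon}}{\gamma}.
\]
Multiplying both estimates by $\kappa\varepsilon$ and letting $\varepsilon \to 0$, we find that $g(\tau) \leq 1$. By \eqref{eqn:Comparison}, and because $\lambda$ vanishes on $[T,\infty)$, we get $\lambda \leq \lambda_1$.

For a general $u$, the previous case applies to the dilations $u(rz)$ with $r<1$. They converge to $u$ locally in $L^1$ as $r \to 1$, and therefore almost everywhere along a sequence. Fatou's lemma then gives $\lambda \leq \lambda_1$.

(b) Let $t_0$ be the supremum of those $t \in (0,T)$ with $g(t)>1$, and let $t_0=0$ if there are none. Lemma \ref{lem:Monotone} and \eqref{eqn:Comparison} imply that
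\begin{equation} \label{eqn:Crossing}
\lambda \geq \lambda_1 \mbox{ on } (0,t_0), \qquad \lambda \leq \lambda_1 \mbox{ on } (t_0,\infty).
\end{equation}
In view of \eqref{eqn:Norms}, the normalization $\|u\|_{p,\alpha} = \|1\|_{p,\alpha}$ means that
\[
\int_0^\infty \big( \lambda(t)-\lambda_1(t) \big) \, t^{p-1} \, dt = 0.
\]
The right derivative $\Phi'$ is non-decreasing and bounded on bounded intervals. So both integrals in the statement are finite, and their difference is
\begin{equation} \label{eqn:Difference}
p \int_0^\infty \big( \Phi'(t^p)-\Phi'(t_0^p) \big) \big( \lambda(t)-\lambda_1(t) \big) \, t^{p-1} \, dt.
\end{equation}
By \eqref{eqn:Crossing}, the integrand is nowhere positive.
\end{proof}

\begin{coro} \label{cor:Sufficiency}
If $p<q$ and \eqref{eqn:Condition} holds, then $\|u\|_{q,\beta} \leq \|u\|_{p,\alpha}$ for every $u \in \Sub$, and hence for every $u \in b^p_\alpha$.
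\end{coro}

\begin{proof}
We may assume that $\|u\|_{p,\alpha}=1$. Put $q_0 = 1+\beta/\kappa$. Condition \eqref{eqn:Condition} says that $q \leq q_0$, so $q_0>p$ and $\beta>\alpha \geq 1$. Theorem \ref{thm:Convex}, with $\Phi(t) = t^{q_0/p}$ when $\alpha>1$, gives
\begin{equation} \label{eqn:Powers}
\int_\D U^{q_0} \, d\mu \leq \int_\D \rho^{\kappa q_0} \, d\mu = \frac{1}{\beta-1}.
\end{equation}
By H\"older's inequality and \eqref{eqn:Norms}, $\|u\|_{q,\beta} \leq \|u\|_{q_0,\beta} \leq 1$.
\end{proof}

\section{Necessity of the condition and the case of equality} \label{sec:Sharpness}

Two assertions of Theorem \ref{thm:Main} remain to be proved. The first one only requires a perturbation of the constant function.

\begin{lemma} \label{lem:Necessity}
If \eqref{eqn:Main} holds for every $u \in b^p_\alpha$, then \eqref{eqn:Condition} is satisfied.
\end{lemma}

\begin{proof}
Take $u(z) = 1+\varepsilon \Re z$. With respect to the probability measure $(\alpha-1)\rho^{\alpha-2} \, dA$, or normalized arc length on the unit circle if $\alpha=1$, the function $\Re z$ has mean $0$ and its square has mean $\frac{1}{2\alpha}$. Therefore, as $\varepsilon \to 0$,
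\[
\|u\|_{p,\alpha} = 1 + \frac{p-1}{4\alpha} \, \varepsilon^2 + O(\varepsilon^3), \qquad \|u\|_{q,\beta} = 1 + \frac{q-1}{4\beta} \, \varepsilon^2 + O(\varepsilon^3).
\]
Comparing the coefficients of $\varepsilon^2$ gives \eqref{eqn:Condition}.
\end{proof}

The second one is where the remainder $R$ is used. The conclusion differs from the analytic case, since suitable powers of all the reproducing kernels are extremal in \eqref{eqn:Kulikov}.

\begin{coro} \label{cor:Equality}
Assume that $p<q$ and that \eqref{eqn:Condition} holds. If $u$ is harmonic or belongs to $\Sub$, and $\|u\|_{q,\beta} = \|u\|_{p,\alpha} < \infty$, then $u$ is constant.
\end{coro}

\begin{proof}
Let $u \in \Sub$ be such a function. We may suppose that it is not identically zero and that both norms equal one. Then \eqref{eqn:Powers} is an equality.

If $\alpha=1$, this equality and Theorem \ref{thm:Convex}(a) force $\lambda = \lambda_1$ almost everywhere. If $\alpha>1$, the integral \eqref{eqn:Difference} vanishes for $\Phi(t) = t^{q_0/p}$. Since $\Phi'$ is strictly increasing, we reach the same conclusion. By right continuity $\lambda = \lambda_1$ everywhere, so $T=1$ and $g \equiv 1$. Inequality \eqref{eqn:Monotone} then shows that $R(\Omega_t)=0$ for almost every $t \in (0,1)$.

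Fix one such $t$. The kernel $k(z,\zeta)$ is strictly positive for $|z|<|\zeta|$. Hence, for almost every $\zeta \in \Omega_t$, the set $\Omega_t$ contains almost every point of the disc $\{|z|<|\zeta|\}$. It follows that $\Omega_t$ agrees, up to a null set, with the centred disc whose radius is the essential supremum of $|\zeta|$ on $\Omega_t$. Because $\lambda(t) = \lambda_1(t)$, that disc is $\{\rho^\kappa>t\}$.

Consequently $U = \rho^\kappa$ almost everywhere. Two subharmonic functions that agree almost everywhere are identical, so $u \equiv 1$.

If $u$ is harmonic, we apply this to $|u|$ and find that $|u|$ is constant. Then $2|\nabla u|^2 = \Delta |u|^2 = 0$, and $u$ is constant as well.
\end{proof}

Corollary \ref{cor:Sufficiency}, Lemma \ref{lem:Necessity} and Corollary \ref{cor:Equality} together prove Theorem \ref{thm:Main}.

\section{Concluding remarks} \label{sec:Remarks}

We first explain why Theorem \ref{thm:Main} contains \eqref{eqn:Kulikov}. Let $p/\alpha = q/\beta = c$ with $1 \leq \alpha<\beta$, where $c$ is any positive number. By dilation, it is enough to consider a function $f \not\equiv 0$ which is analytic near $\overline{\D}$. The functions
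\[
u_n = \max \left\{ 1+\frac{c}{n} \log|f|, \, 0 \right\}
\]
belong to $\Sub$, and the exponents $p_n = 1+\alpha n$ and $q_n = 1+\beta n$ satisfy \eqref{eqn:Condition} with equality. Since $u_n^{p_n} \to |f|^p$ and $u_n^{q_n} \to |f|^q$ boundedly on $\overline{\D}$, we obtain
\[
\|f\|_{q,\beta}^c = \lim_{n \to \infty} \|u_n\|_{q_n,\beta}^n \leq \lim_{n \to \infty} \|u_n\|_{p_n,\alpha}^n = \|f\|_{p,\alpha}^c.
\]
This limit corresponds to $\kappa \to 0$, and in it \eqref{eqn:Isoperimetric} becomes the isoperimetric inequality of the hyperbolic plane.

Next we ask how much of the norm of a function can be carried by a small set. For $A^2_\alpha$, with size measured by hyperbolic area, the sharp answer is due to Ramos and Tilli \cite{RT}. Theorem \ref{thm:Convex} gives an answer for harmonic and subharmonic functions in terms of the measure $\mu$.

\begin{coro}
Let $p, \alpha>1$, $\kappa = \alpha/(p-1)$ and $\gamma = \kappa+1$. For every $u \in \Sub$ with $\|u\|_{p,\alpha}=1$ and every Borel set $E \subset \D$ with $\mu(E)<\infty$,
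\[
(\alpha-1) \int_E u^p \rho^{\alpha-2} \, dA \leq 1 - \big( 1+\gamma\mu(E) \big)^{-(\alpha-1)/\gamma}.
\]
Equality holds when $u \equiv 1$ and $E$ is a disc centred at the origin.
\end{coro}

\begin{proof}
Let $E^*$ be the centred disc with $\mu(E^*) = \mu(E)$. Its radius $r$ satisfies $(1-r^2)^{-\gamma} = 1+\gamma\mu(E)$. Take $\tau = (1-r^2)^{\kappa p}$ and $\Phi(t) = \max\{t-\tau,0\}$. By Theorem \ref{thm:Convex}(b),
\[
\int_E U^p \, d\mu \leq \tau\mu(E) + \int_\D \Phi(U^p) \, d\mu \leq \tau\mu(E^*) + \int_\D \Phi(\rho^{\kappa p}) \, d\mu = \int_{E^*} \rho^{\kappa p} \, d\mu.
\]
The last integral equals $\big( 1-(1-r^2)^{\alpha-1} \big)/(\alpha-1)$.
\end{proof}

Finally, suppose that $1<p<q$ and $q/\beta \leq p/\alpha$, but that \eqref{eqn:Condition} fails. The inclusion $b^p_\alpha \subset b^q_\beta$ is then bounded, and its norm is larger than one by Lemma \ref{lem:Necessity}. Our argument compares every function with a constant, so it does not compute this norm. In particular, it leaves open the value of the best constant for $h^2 \subset b^4_2$ considered in \cite{KM}.

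\end{document}
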